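# Optimal Portfolios, Typical Matrices and Metastable States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the locally optimal portfolios of $N$ assets under a margin constraint. For rotationally invariant covariance matrices with bounded inverse, we prove that a *typical* sample has $e^{Nf+o(N)}$ optima, with $f>0$ given explicitly by the spectrum. The typical and average exponents coincide. The same holds for the metastable states of rotationally invariant Ising spin glasses. For the factor model of Galluccio, Bouchaud and Potters, $f$ vanishes as $2\sqrt a$ with the specific risk $a$, and not as $a^{1/4}$. At $a=0$ the average number of optima is exactly $2\sqrt N$.

---

An optimization principle is a useful guide to decisions only if it leaves few candidates. Galluccio, Bouchaud and Potters [1] pointed out that this can fail in one of the simplest problems of finance. An investor who may sell short, but must post a margin on every position, has to solve the equations of a spin glass. They estimated by steepest descent the number of locally optimal portfolios, averaged over an ensemble of covariance matrices, and found it to be exponential in the number of assets. An investor, however, faces one market, and a large average may be due to exponentially rare samples. In a related long-only problem, the typical number of solutions is indeed believed to lie far below the average [2].

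In this Letter we prove that the proliferation of optima occurs in almost every sample, and we determine its exact rate for a general spectrum. The mechanism is simple to state: knowing one optimal portfolio cannot raise the exponent of the expected number of the others.

As in the calculation of [1], we consider the minimum risk problem, with no constraint on the return. One minimizes $p\cdot Cp$ subject to $\sum_i|p_i|=1$, where the covariance matrix $C$ is positive definite. No weight vanishes at a local minimum, since a small move of that weight in one of the two directions would increase $\sum_i|p_i|/\sqrt{p\cdot Cp}$. The risk is strictly convex on each face of the constraint. The local minima are therefore the portfolios $p\propto JS$, where $J=C^{-1}$ and $S\in\{\pm1\}^N$ solves
$$S_i\,(JS)_i>0,\qquad i=1,\dots,N. \tag{1}$$
Let $\mathcal N$ be the number of solutions. The metastable states of a spin glass obey the closely related conditions $S_i\sum_{j\ne i}J_{ij}S_j\ge0$.

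We take $J=O^T\Lambda O$, with $O$ a uniformly distributed orthogonal matrix and $\Lambda$ diagonal. We assume throughout that $\|\Lambda\|$ stays bounded, and that the eigenvalue distribution of $\Lambda$ converges weakly to a law $\nu$ which is not a point mass. Outlying eigenvalues are allowed. We treat $\Lambda$ as deterministic; statements in probability extend to random spectra by conditioning. This covers the factor model $C=MM^T+aI$ of [1], with $a>0$, where $M$ has independent centred Gaussian entries of variance $1/N$ and the number of factors is proportional to $N$.

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density. Put $k(t)=0$ for $t\le0$, and for $t>0$
$$k(t)=\inf_{x\ge0,\ \theta>0}\Big[\ln 2\Phi(x)+\tfrac12(\theta t-x)^2+\tfrac12(\theta^2-1)-\ln\theta\Big]. \tag{2}$$
For a probability law $\mu$ equivalent to $\nu$, let $t_\mu$ be its mean divided by its standard deviation, and let $D(\nu\|\mu)=\int\ln(d\nu/d\mu)\,d\nu$. Define
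$$f(\nu)=\sup_\mu\Big[k(t_\mu)-\tfrac12D(\nu\|\mu)\Big]. \tag{3}$$

Our main result is the following. *If $J$ is positive definite, then $f(\nu)>0$ and*
$$\frac1N\ln\mathcal N\to f(\nu)\ \text{ in probability},\qquad \frac1N\ln\langle\mathcal N\rangle\to f(\nu). \tag{4}$$
*If instead $\nu$ has mean zero, then again $f(\nu)>0$, and the first limit holds for the number of metastable states.* The zero mean is no restriction for a spin glass, because adding a multiple of the identity leaves the couplings unchanged.

For the case studied in [1], where $M$ is square, we shall evaluate (3). *With $a=2\cosh\psi-2$ and $\psi>0$,*
$$f(a)=\psi+1-e^{-\psi}+\max_{r\ge e^{\psi}}\Big[k\big(\sqrt{r^2-1}\big)-\ln r-\frac a{r-1}\Big]. \tag{5}$$

The average number of metastable states was computed long ago for the Sherrington–Kirkpatrick (SK) model [3]. Rigorous averages are known for that model [4] and for a large class of Gaussian models [5]. For rotationally invariant couplings, the saddle point calculation of the average is due to Parisi and Potters [6]. Cherrier, Dean and Lefèvre [7] extended it, and found by enumeration up to $N=30$ that typical and average values agree. For independent couplings, second moments have been used to prove the existence of stable states [8,9], subject to numerically checked hypotheses on an optimization over pairs of states. We know of no earlier proof of (4). The argument below needs no numerical input.

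We first collect four analytic facts, (a) to (d). We then bound the average from below, bound a conditional average from above, and finally pass to typical samples. Vectors are measured in the norm $|v|^2=v\cdot v/N$, and $H$ is the binary entropy. We write $R=\varphi/\Phi$. A Gaussian of mean $x$ and variance one, conditioned to be positive, has mean $m(x)=x+R(x)>0$ and variance $w(x)=1-R(x)m(x)=m'(x)>0$.

*(a) The function $k$ is the entropy of the sign constraints.* The choice $x=t$, $\theta=1$ shows that $k\le\ln2$, and clearly $k\ge0$. If $t$ is lowered to $t'>0$, replacing $x$ by $\max(0,x-\theta(t-t'))$ does not increase the bracket in (2). Hence $k$ is nondecreasing. Rescaling $\theta$ gives, for $t>0$,
$$\ell(t)\equiv k(t)-\tfrac12\ln(1+t^2)=\inf_{x\ge0,\ \theta>0}\Big[\ln2\Phi(x)+\frac{x^2}2-\frac{x\theta t}{\sqrt{1+t^2}}+\frac{\theta^2-1}2-\ln\theta\Big].$$
Thus $\ell$ is nonpositive and nonincreasing, and
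$$0\le k(t)-k(t')\le\tfrac12\ln\frac{1+t^2}{1+t'^2},\qquad 0\le t'\le t. \tag{6}$$
Differentiating the last bracket in $x$ at $(x,\theta)=(0,1)$ shows that $\ell(t)<0$ for $t>t_0\equiv\sqrt{2/(\pi-2)}$.

By continuity, every $t\ge t_0$ equals $m(x)/\sqrt{w(x)}$ for some $x\ge0$. Let $X$ be the corresponding conditioned Gaussian divided by $\sqrt w$. It has mean $t$ and variance one. The bracket in (2) at $(x',\theta)$ equals $\ln2-\frac12\ln(2\pi e)$ plus the cross entropy of $X$ relative to the density $\theta\varphi(\theta z-x')/\Phi(x')$ on $z>0$. By Gibbs' inequality the infimum is attained at $(x,\sqrt w)$, and
$$k(t)=\ln2+h(X)-\tfrac12\ln(2\pi e)=\ln2\Phi(x)-\tfrac12xR(x)-\tfrac12\ln w(x), \tag{7}$$
where $h$ is the differential entropy. At $x=0$ this gives $\ell(t_0)=0$, so that $\ell=0$ on $(0,t_0]$.

Now let $\xi$ be uniform on the sphere $\{|\xi|=1,\ \sum_i\xi_i=0\}$. Then
$$2^N\,\mathbb P(\xi_i>-t'\text{ for all }i)\ge e^{Nk(t)-o(N)},\qquad t'>t\ge t_0. \tag{8}$$
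To see this, consider the vectors whose empirical mean and standard deviation are within $N^{-1/4}$ of $t$ and $1$. They fill a volume $(2\pi e)^{N/2}e^{o(N)}$. A vector of $N$ independent copies of $X$ lies in the positive part of this set with probability tending to one, and its density there is $e^{-Nh(X)+o(N)}$. The positive part thus has volume $e^{Nh(X)+o(N)}$. For large $N$, the probability in (8) is at least the ratio of the two volumes.

*(b) A matrix monotonicity.* For a positive definite $2\times2$ matrix $\Sigma$, put
$$t(\Sigma)=\Sigma_{12}/\sqrt{\det\Sigma},\qquad \Psi(\Sigma)=k(t(\Sigma))-\tfrac12\ln\Sigma_{11}.$$
We claim that $\Sigma\succeq\Sigma'$ implies $\Psi(\Sigma)\le\Psi(\Sigma')$.

By (6), $\Psi$ is locally Lipschitz, so it suffices to bound its upper derivative in a direction $vv^T$. Rescaling the two coordinates only adds a constant to $\Psi$. We may therefore take $\Sigma_{11}=\det\Sigma=1$ and write $v=(v_1,tv_1+v_2)$. Then $\dot\Sigma_{11}=v_1^2$, and for $t>0$
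$$\dot t=v_1v_2+\frac t2(v_1^2-v_2^2)\le\frac{1+t^2}{2t}\,v_1^2 .$$
By (6) the slope of $k$ lies between $0$ and $t/(1+t^2)$, so $\dot\Psi\le0$. For $t\le0$ the slope vanishes, and the conclusion is the same.

*(c) The variational problem.* For a positive measure $\mu$ let $\Sigma_\mu=\int(1,\lambda)^T(1,\lambda)\,d\mu(\lambda)$, and define $D(\nu\|\mu)$ as before. The quantity $\Psi(\Sigma_\mu)-\frac12D(\nu\|\mu)$ does not depend on the normalization of $\mu$. Hence
$$\Psi(\Sigma_\mu)\le f(\nu)+\tfrac12D(\nu\|\mu). \tag{9}$$

If $\mu$ has mass at most one, then $D(\nu\|\mu)\ge-\nu(U)\ln\mu(U)-\ln2$ for every set $U$. Apply this to two sets of positive $\nu$-mass at a positive distance from each other. It follows that
$$D(\nu\|\mu)\le2\quad\Longrightarrow\quad\Sigma_\mu\succeq cI. \tag{10}$$
The same $c>0$ serves for all laws obtained from $\nu$ by moving mass over a small enough distance.

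Since $f\ge0$ and $k\le\ln2$, only laws with $D\le2$ matter in (3). Suppose $\nu'$ is obtained from $\nu$ by moving mass by at most $\epsilon$, and apply the same Markov kernel to $\mu$. This does not increase $D$, and by (10) it changes $t_\mu$ by $O(\epsilon)$. Exchanging the roles of $\nu$ and $\nu'$, we get
$$|f(\nu')-f(\nu)|=O(\epsilon). \tag{11}$$

If $\nu$ has positive mean, then $f(\nu)\ge k(t_\nu)>0$. If it has mean zero and variance $\sigma^2$, the choice $d\mu=(1+\epsilon\lambda)d\nu$ gives $f(\nu)\ge\epsilon^2\sigma^2/4+O(\epsilon^3)>0$. This proves both positivity statements.

Finally, *if $\nu$ has finite support and $f(\nu)>0$, the supremum (3) is attained at a law with $t_\mu\ge t_0$.* A maximizer exists because $D$ diverges at the boundary of the simplex, and it has $t_\mu>0$. Suppose that $t_\mu<t_0$. Since $1/(1+t_\mu^2)=\min_u\sum_j\mu_j(1-u\lambda_j)^2$ and $\ell=0$ near $t_\mu$, some pair $(\mu,u)$ is a local maximum of
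$$\tfrac12\sum_j\nu_j\ln(\mu_j/\nu_j)-\tfrac12\ln\sum_j\mu_j(1-u\lambda_j)^2 .$$
Stationarity in $\mu$ gives $\nu_j/\mu_j\propto(1-u\lambda_j)^2$, so none of these factors vanishes. If we vary $u$ and keep this relation, the function equals $-\sum_j\nu_j\ln|1-u\lambda_j|$. This is strictly convex near $u$, a contradiction.

*(d) A one-site inequality.* This is the central point: displacing the threshold at which a spin changes sign never helps. For $x>0$, $\kappa=R(x)/x$ and all real $u_+,u_-,h$,
$$e^{-\kappa u_+^2/2}\,\Phi(u_+-h)+e^{-\kappa u_-^2/2}\,\Phi(h-u_-)\le2\Phi(x)\,e^{-xR(x)/2}. \tag{12}$$

Let $F(h)=\max_u e^{-\kappa u^2/2}\Phi(u-h)$. By strict log-concavity the maximizer is unique, and it satisfies $\kappa u=R(v)$ with $v=u-h$. At $h=0$ it is $u=x$. It is thus enough to show that $F(h)+F(-h)\le2F(0)$. Using the identity
$$(1+\kappa)(\kappa u^2+v^2)=\kappa h^2+(\kappa u+v)^2$$
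and $\kappa u+v=m(v)$, we find
$$-F'(h)=e^{-\kappa u^2/2}\varphi(v)=\frac1{\sqrt{2\pi}}\exp\Big[-\frac{\kappa h^2+m(v)^2}{2(1+\kappa)}\Big].$$
Now $h=R(v)/\kappa-v$ decreases with $v$, while $m$ is positive and increasing. Hence $F'(h)<F'(-h)$ for $h>0$. The even function $F(h)+F(-h)$ is therefore largest at $h=0$, which proves (12).

We can now count. Let $E\subset\mathbb R^N$ be a subspace of dimension at most two, and let $O$ be uniform among the orthogonal matrices with a prescribed restriction to $E$. The original ensemble is the case $E=\{0\}$. For a fixed $S\notin E$ write
$$S=s+y,\qquad JS=q+z,\qquad s,q\in E,\quad y,z\perp E,$$
and let $\Sigma$ be the Gram matrix of $(y,z)$ for the norm $|\cdot|$. The data $(s,q,\Sigma)$ are determined by $OS$. Given $OS$, the matrix $O$ is still uniform on $(E+\mathbb Ry)^\perp$. When $\Sigma$ is nonsingular, we therefore have
$$JS=q+\tau\Big(t(\Sigma)\,\frac y{|y|}+\xi\Big),\qquad\tau^2=\frac{\det\Sigma}{\Sigma_{11}}, \tag{13}$$
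with $\xi$ uniform on the sphere $|\xi|=1$ of $(E+\mathbb Ry)^\perp$.

To control $\Sigma$, cut the real line into intervals of length at most $\epsilon$ whose endpoints are not atoms of $\nu$. Keep those of mass $\nu_j>0$, choose a point $\lambda_j$ in each, and set $\nu_\epsilon=\sum_j\nu_j\delta_{\lambda_j}$. Let $P_j$ project onto the vectors of the $j$th spectral subspace of $\Lambda$ which are orthogonal to $OE$. Its rank is $N\nu_j+o(N)$. Define
$$\hat\mu=\sum_j\hat\mu_j\delta_{\lambda_j},\qquad \hat\mu_j=|P_jOy|^2/|y|^2 .$$
The direction of $Oy$ is uniform in $(OE)^\perp$, so the $\hat\mu_j$ follow a Dirichlet law. By Stirling's formula they obey a large deviation principle with speed $N$ and rate $\frac12D(\nu_\epsilon\|\hat\mu)$; this is the familiar rate for spectral measures [10]. In particular, uniformly for $\Delta\le1$,
$$\mathbb P\big(\tfrac12D(\nu_\epsilon\|\hat\mu)\ge\Delta\big)\le e^{-N\Delta+o(N)}. \tag{14}$$
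Moreover, $P_jOy=P_jOS$ and $P_jOz=P_j\Lambda OS$. Thus $\sum_jP_jOz$ differs from $\sum_j\lambda_jP_jOy$ by at most $\epsilon$ in norm, and Bessel's inequality gives
$$\Sigma\succeq|y|^2\,\Sigma_{\hat\mu}-O(\epsilon)I. \tag{15}$$
For $E=\{0\}$ one has, more precisely, $\Sigma=\Sigma_{\hat\mu}+O(\epsilon+1-\sum_j\hat\mu_j)$.

The lower bound on the average follows quickly: *if $E=\{0\}$ and $f(\nu)>0$, then*
$$\langle\mathcal N\rangle\ge e^{Nf(\nu)-o(N)}. \tag{16}$$
Take $\epsilon\ll\delta\ll1$ and let $\nu'$ be $\nu_\epsilon$ shifted by $-\delta$. By (c), $f(\nu')>0$ is attained at some $\mu$ with $t_\mu\ge t_0$. With probability at least $e^{-ND(\nu'\|\mu)/2-o(N)}$ one has $\sum_j|\hat\mu_j-\mu_j|<\epsilon$. On this event $\Sigma_{12}$ is the mean of $\mu$ plus $\delta+O(\epsilon)$, and $\tau$ is its standard deviation plus $O(\epsilon)$. So $t(\Sigma)$ exceeds $t_\mu$ by a fixed amount. By (13), $S$ solves (1) when $S_i\xi_i>-t(\Sigma)$ for all $i$. Eq. (8) then gives $\langle\mathcal N\rangle\ge e^{Nf(\nu')-o(N)}$, and (11) gives (16).

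The matching upper bound survives conditioning: *uniformly in $E$ and in the prescribed restriction of $O$,*
$$\big\langle\mathcal N\ \big|\ O|_E\big\rangle\le e^{Nf(\nu)+o(N)}. \tag{17}$$

Fix $\epsilon\ll\eta\ll1$. We first discard two contributions. A configuration with $|y|^2<\eta$ lies within $2\sqrt\eta$ of one of $O(1/\eta)$ fixed points of $E$. It differs from the sign vector of that point at no more than $4\eta N$ sites, so there are only $O(e^{NH(4\eta)}/\eta)$ such configurations. Next, by (14), the event $D(\nu_\epsilon\|\hat\mu)>2$ contributes at most $2^Ne^{-N+o(N)}$.

Call the remaining case regular. In this case (10) and (15) give $\Sigma/|y|^2\succeq(1-O(\epsilon/\eta))\Sigma_{\hat\mu}$, and $\Sigma$ stays in a compact set of positive definite matrices. By (b), (9) and (11),
$$k(t(\Sigma))=\Psi(\Sigma/|y|^2)\le f(\nu)+\tfrac12D(\nu_\epsilon\|\hat\mu)+O(\epsilon/\eta).$$
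The regular data $(s,q,\Sigma)$ lie in a bounded set of dimension at most seven. Divide it into $N^{O(1)}$ cells of diameter $1/N$. Fix a cell and a point $(s',q',\Sigma')$ in it, with associated values $t'$ and $\tau'$. The last inequality and (14) show that, for every $S$,
$$\mathbb P(\text{regular, with data in the cell})\le\exp N\big[f(\nu)-k(t')+O(\epsilon/\eta)+o(1)\big]. \tag{18}$$

Let $Q(S)$ be the supremum of $\mathbb P(S\text{ solves (1)}\mid OS)$ over the values of $OS$ which give regular data in this cell, with $Q(S)=0$ if there are none. We claim that
$$\sum_SQ(S)\le e^{Nk(t')+o(N)}. \tag{19}$$

Realize $\xi$ in (13) as the normalized projection of a standard Gaussian vector $g\in\mathbb R^N$. The event $|g-\xi|\le1/N$ is independent of $\xi$ and has probability at least $N^{-O(1)}$. Let $\tilde p$ be the right side of (13) with $g$ in place of $\xi$, and set
$$Y=(S-s')/\sqrt{\Sigma'_{11}},\qquad Z=(\tilde p-q')/\tau',\qquad h_i=-q'_i/\tau' .$$
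On that event the density of $Z$ is $O((2\pi e)^{-N/2})$. Also, for fixed $x,\theta>0$,
$$|\theta Z-xY|^2+xR(x)|Y|^2=\theta^2+(\theta t'-x)^2+xR(x)+O(1/N).$$
If in addition $S$ solves (1), then $S_i(Z_i-h_i)>-\zeta$ for all $i$, with $\zeta=O(N^{-1/2})$. Consequently
$$Q(S)\le N^{O(1)}\,\frac{e^{\frac N2[\theta^2+(\theta t'-x)^2+xR(x)]}}{(2\pi e)^{N/2}}\ \prod_i\int_{S_i(Z_i-h_i)>-\zeta}e^{-\frac12(\theta Z_i-xY_i)^2-\frac12xR(x)Y_i^2}\,dZ_i .$$

Because the cell is fixed, $Y_i$ depends on $S$ only through $S_i$, and the sum of the right side over all $S$ factorizes. The $i$th factor is $\sqrt{2\pi}/\theta$ times the left side of (12), plus at most $2\zeta$. Here $h=\theta h_i$, and $u_\pm$ are the two values of $xY_i$. By (12), the resulting exponent is at most the bracket in (2) at $t=t'$. Since $t'$ ranges over a compact set, finitely many pairs $(x,\theta)$ approximate the infimum to any fixed accuracy. This proves (19) for $t'>0$, uniformly over the cells.

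For $t'\le0$, repeat the calculation with $\theta=1$, $x=t'$ and the terms containing $R$ omitted. Now $u_+\le u_-$, so $\Phi(u_+-h)+\Phi(h-u_-)\le1$. The exponent is at most $0=k(t')$, and (19) holds again.

Multiply (18) by (19) and sum over the cells. Letting $N\to\infty$, then $\epsilon\to0$, then $\eta\to0$, and recalling that $f\ge0$, we obtain (17). Together with (16), this proves the second limit in (4).

It remains to pass to typical samples. Markov's inequality gives the upper bound. For the lower bound we combine a second moment with concentration of measure and a small shift of the threshold, a strategy used in [8,9] which goes back to Frieze [11]. We use the following standard fact [12]. A 1-Lipschitz function on the Euclidean unit sphere, or on $SO(N)$ with the Hilbert–Schmidt distance, deviates from its mean by more than $u$ with probability at most $2e^{-cNu^2}$, for a universal $c>0$.

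Fix a configuration $S^1$ and reveal $OS^1$, then $JS^1=O^T\Lambda OS^1$. This decides whether $S^1$ is a solution. It leaves $O$ uniform subject to its restriction to $E=\mathrm{span}(S^1,JS^1)$. When $f(\nu)>0$, (16) and (17) therefore give
$$\langle\mathcal N^2\rangle\le\langle\mathcal N\rangle\,e^{Nf(\nu)+o(N)}\le\langle\mathcal N\rangle^2e^{o(N)}. \tag{20}$$

Positive definiteness has not been used here. We may thus apply (20) to $J-2\delta I$, whose limiting law $\nu^\delta$ has $f(\nu^\delta)>0$ for small $\delta$. By the Paley–Zygmund inequality, this matrix has at least $e^{Nf(\nu^\delta)-o(N)}$ solutions on a set of rotations of probability $e^{-o(N)}$. We may take $O\in SO(N)$, since changing the sign of a row of $O$ does not change $J$. By concentration, a typical $O$ is within $o(1)$ of that set. Hence, with probability tending to one, there are a matrix $J'$ and at least $e^{Nf(\nu^\delta)-o(N)}$ configurations $S^0$ such that
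$$\|J-J'\|=o(1),\qquad S^0_i(J'S^0)_i>2\delta\quad\text{for all }i. \tag{21}$$

Each $S^0$ can be repaired into an exact solution, because states with a margin are surrounded by a barrier (compare [13]). Let $J^\circ$ be the off-diagonal part of $J$. Put $A=J$ for portfolios and $A=J^\circ$ for spin glasses. For a fixed Euclidean unit vector $v$, the form $v\cdot Jv$ concentrates around $\mathrm{Tr}J/N$. A union bound has two consequences, both valid with probability tending to one. First, $\max_i|J_{ii}-\mathrm{Tr}J/N|=o(1)$, so that $\|A-J'\|=o(1)$ in both cases. Second, if $\eta$ is small enough given $\delta$ and $n=\lfloor\eta N\rfloor$, then $|v\cdot J^\circ v|\le\delta n/2$ for all $v\in\{0,\pm1\}^N$ with $n$ nonzero entries.

Consider the function
$$G(S)=\tfrac12\,S\cdot J^\circ S+\sum_i\max(A_{ii}-\delta,0)\,S_i^0S_i .$$
If $S=S^0-2v$ differs from $S^0$ at exactly $n$ sites, then by (21)
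$$G(S)-G(S^0)\le-2\,v\cdot AS^0+2\delta n+2\,v\cdot J^\circ v\le-\delta n+o(N)<0 .$$
Starting from $S^0$, flip single spins as long as this increases $G$. The process stops at some $S$ fewer than $n$ flips away from $S^0$. Since $A_{ii}\ge0$, the stopping condition implies
$$S_i(AS)_i\ge\min(A_{ii},\delta)\quad\text{for all }i.$$
For portfolios $A_{ii}>0$, so $S$ solves (1). For spin glasses, $S$ is metastable.

At most $e^{NH(\eta)}$ starting points lead to the same $S$. The typical exponent is thus at least $f(\nu^\delta)-H(\eta)$, which tends to $f(\nu)$ as $\eta\to0$ and $\delta\to0$. For the upper bound in the spin glass case, note that once $\max_i|J_{ii}|<\delta$, every metastable state solves (1) for $J+\delta I$. Markov's inequality, (17) and (11) then apply. This completes the proof of the main result.

Let us now specialize to $C=MM^T+aI$ with $M$ square. Its spectral distribution leaves a fixed neighbourhood of its limit with probability at most $e^{-cN^2}$ for large $N$ [14], and $\|J\|\le1/a$. Both limits in (4) therefore hold when the spectrum is averaged over as well. The eigenvalues of $J$ are $1/(a+\omega)$, where $\omega$ has the limiting density $\rho(\omega)=\frac1{2\pi}\sqrt{(4-\omega)/\omega}$. Integrating $\int d\rho/(a+\omega)=1/(e^\psi-1)$ in $a$ gives
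$$\int\ln(a+\omega)\,d\rho=\psi-e^{-\psi}.$$

The minimization of $D$ at fixed $t_\mu$ can be done with the Killip–Simon sum rule [15]. Let $\sigma$ be a probability law on $[-2,2]$ with infinite support and Jacobi coefficients $a_n,b_n$, and let $\rho_{\rm sc}$ be the semicircle law. Then
$$D(\rho_{\rm sc}\|\sigma)=\sum_{n\ge1}\big[\tfrac12b_n^2+a_n^2-1-\ln a_n^2\big]. \tag{22}$$

In the variable $\omega$, write $d\mu\propto(a+\omega)^2d\tilde\mu$, where $\tilde\mu$ is a probability law with mean $\alpha$ and variance $\alpha\gamma$. With $r^2=1+t_\mu^2$, direct substitution gives
$$t_\mu^2=\frac{(a+\alpha)^2}{\alpha\gamma},\qquad D(\nu\|\mu)=D(\rho\|\tilde\mu)+\ln(\alpha\gamma r^2)-2(\psi-e^{-\psi}).$$
In the symmetrized variable $\pm\sqrt\omega$, the law $\rho$ becomes $\rho_{\rm sc}$, and $\tilde\mu$ has $b_n=0$, $a_1^2=\alpha$, $a_2^2=\gamma$. By (22),
$$D(\rho\|\tilde\mu)\ge\alpha+\gamma-2-\ln(\alpha\gamma).$$
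At fixed $r$, the sum $\alpha+\gamma$ is smallest for $\alpha=a/r$ and $\gamma=a(r+1)/[r(r-1)]$, where it equals $2a/(r-1)$. Hence
$$\tfrac12D(\nu\|\mu)\ge\ln r+\frac a{r-1}-(\psi+1-e^{-\psi}). \tag{23}$$

The right side is nonnegative and vanishes only at $r=e^\psi$, which must be the value for $\mu=\nu$. Smaller values of $r$ can be ignored in (3), since $k$ is nondecreasing. For $r\ge e^\psi$, the optimal $\alpha$ and $\gamma$ are less than one. The Jacobi matrix with these two coefficients and $a_n=1$ for $n\ge3$ then has norm at most two. Its spectral measure is of Bernstein–Szegő type, equivalent to $\rho_{\rm sc}$, and it gives equality in (23). This proves (5).

A hand evaluation of (5) gives $f(1)\simeq0.685$, in agreement with the value $0.686\pm0.003$ reported in [1]. The behaviour at small $a$, however, is different. The bracket in (5) equals $\ell(\sqrt{r^2-1})-a/(r-1)$, which is negative, so $f(a)<2\psi<2\sqrt a$ for all $a>0$. Recall that $\ell$ vanishes up to $r_0=\sqrt{1+t_0^2}=\sqrt{\pi/(\pi-2)}$, and is negative and nonincreasing beyond. The maximizing $r$ therefore tends to $r_0$ as $a\to0$, and
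$$f(a)=2\sqrt a-\Big(\frac12+\frac1{r_0-1}\Big)a+o(a). \tag{24}$$
*The law $f(a)\propto a^{1/4}$ proposed in [1] thus holds neither for the typical nor for the average number of optima.*

The conclusion of [1] that $f(0)=0$ is correct, and it can be made exact. *For $a=0$ and every $N$,*
$$\langle\mathcal N\rangle=2\sqrt N. \tag{25}$$
Rescale $M$ to have entries of unit variance, and use an orthonormal basis whose first vector is along $S$. In block notation, $JS$ is a positive multiple of $(1,-b)$ with $b=C_{22}^{-1}C_{21}$. Given $C_{22}$, the vector $b$ is centred Gaussian with covariance $C_{22}^{-1}$. Integrating over the Wishart matrix $C_{22}$ gives it a density proportional to $(1+b\cdot b)^{-(N+1)/2}$, the known Student law of minimum variance weights [16].

The solid angle element is $(1+b\cdot b)^{-N/2}db$. The direction $u$ of $JS$ therefore has density proportional to $\max(S\cdot u,0)$ on the sphere. Summing over $S$ the probability of the corresponding orthant, we obtain
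$$\langle\mathcal N\rangle=\frac{\int\sum_i|u_i|\,du}{\int\max(\sum_iu_i,0)\,du}=\frac{N\int|u_1|\,du}{\frac12\sqrt N\int|u_1|\,du},$$
which is (25). At $N=27$, the largest size enumerated in [1], $N^{-1}\ln\langle\mathcal N\rangle$ is still about $0.09$ at $a=0$. Such sizes can hardly resolve the exponent in (24).

Two remarks concern spin glasses. For the SK model, (22) with $b_1=ta_1$ gives $D\ge\ln(1+t^2/2)$ at fixed $t\ge0$. Equality is attained, since the optimal Jacobi matrix has $b_1+a_1^2\le3/2$ and hence no eigenvalue outside $[-2,2]$. By (a) and the envelope theorem, $k'(t)=R\sqrt w$ at $t=m/\sqrt w$. The stationarity condition in (3) then reduces to $x=R(x)$, and (7) gives $f=\ln2\Phi(x)-x^2/2\simeq0.199$. This is the constant of [3], which thus describes a typical sample. The main result equally covers the random orthogonal models of [6,7].

The second remark is that a heavy spectral tail does not by itself make $f$ vanish as the cutoff $a$ is removed, contrary to what is suggested in [1]. Let $C$ have eigenvalues $a+\omega$, where $\omega=1$ with weight $1-\epsilon$ and otherwise has density $\beta\omega^{\beta-1}$ on $(0,1)$. As $a\to0$, the spectrum of $J$ develops a tail $\lambda^{-1-\beta}$. If $\rho_C$ is the spectral law of $C$, the trial law $d\mu\propto\lambda^{-2}d\nu$ gives
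$$f\ge k(t_{\rho_C})+\int\ln u\,d\rho_C(u)-\tfrac12\ln\int u^2\,d\rho_C(u).$$
As $\epsilon\to0$, the last two terms sum to $o(1)$ and $t_{\rho_C}\to\infty$, uniformly in $0<a\le1$. Since $k(t_0)>1/2$, for every $\beta>0$ and small enough $\epsilon$ one has $f>1/2$, however small $a$ is. This says nothing about matrices with independent Lévy entries, which are not rotationally invariant.

What does this imply for the investor? In the ensembles considered, almost every market offers $e^{Nf+o(N)}$ locally optimal portfolios, and they are far apart. Indeed, at most $e^{NH(\delta)}$ sign patterns lie within $\delta N$ flips of a given one, for $\delta<1/2$. Whenever $H(\delta)<f$, two optima drawn at random therefore take opposite positions on more than $\delta N$ assets, with probability tending to one. For $a=1$ this is over 40% of the market. We have counted all local optima regardless of their risk. The typical number close to the minimal risk, and the effect of a return constraint, are not determined by our argument. For the total count, the multiplicity of rational decisions found on average in [1] is a property of the individual sample.

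**References**

[1] S. Galluccio, J.-P. Bouchaud and M. Potters, Physica A **259**, 449 (1998); cond-mat/9801209.

[2] J. Garnier-Brun, M. Benzaquen, S. Ciliberti and J.-P. Bouchaud, *A new spin on optimal portfolios and ecological equilibria*, arXiv:2104.00668.

[3] F. Tanaka and S. F. Edwards, J. Phys. F **10**, 2769 (1980); A. J. Bray and M. A. Moore, J. Phys. C **13**, L469 (1980); C. De Dominicis, M. Gabay, T. Garel and H. Orland, J. Physique **41**, 923 (1980).

[4] L. Addario-Berry, L. Devroye, G. Lugosi and R. I. Oliveira, J. Math. Phys. **60**, 043301 (2019).

[5] B. McKenna and Q. Wu, *A simple approach to the complexity of mean field Ising spin glasses*, arXiv:2611.08374.

[6] G. Parisi and M. Potters, J. Phys. A **28**, 5267 (1995).

[7] R. Cherrier, D. S. Dean and A. Lefèvre, *The number of metastable states in the generalized random orthogonal model*, cond-mat/0212246.

[8] Y. Dandi, D. Gamarnik and L. Zdeborová, *Maximally-stable local optima in random graphs and spin glasses: phase transitions and universality*, arXiv:2305.03591.

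[9] D. Minzer, A. Sah and M. Sawhney, *On perfectly friendly bisections of random graphs*, arXiv:2305.03543.

[10] F. Gamboa, J. Nagel and A. Rouault, J. Funct. Anal. **270**, 509 (2016).

[11] A. M. Frieze, Discrete Math. **81**, 171 (1990).

[12] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019), Chap. 5.

[13] B. Huang and M. Sellke, *Strong low degree hardness for stable local optima in spin glasses*, arXiv:2501.06427.

[14] A. Guionnet and O. Zeitouni, Electron. Commun. Probab. **5**, 119 (2000).

[15] R. Killip and B. Simon, Ann. of Math. **158**, 253 (2003).

[16] Y. Okhrin and W. Schmid, J. Econometrics **134**, 235 (2006).
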